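\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{Degree growth in preferential attachment graphs\\ via a single moment identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Athreya, Ghosh
and Sethuraman on individual and maximal degrees in linear preferential
attachment with random edge multiplicities. One elementary identity,
used with three exponents, replaces all the branching process theory.
The argument reaches the exact moment condition for the maximal degree,
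and also gives the degree distribution and its power law. An
independence assertion in the original statement is shown to be false.
Every other assertion is proved, under the same or weaker hypotheses.
\end{abstract}

\noindent{\sl AMS subject classifications}: Primary 05C80; secondary 60J85, 60G42.

\section{Introduction and results}

In the graphs of Barab\'asi and Albert \cite{BA}, each new vertex picks
a neighbor with probability proportional to its degree. The limiting
degree distribution was established in \cite{BRST}. For trees with
linear weights, M\'ori \cite{Mori} obtained almost sure asymptotics for
the maximal degree from a family of explicit martingales. Athreya,
Ghosh and Sethuraman \cite{AGS} extended these results to a model in
which the new vertex sends a random number of edges to the neighbor it
picks. Later work includes $\ell^p$ convergence of the degree sequence
\cite{Sen}, random initial degrees \cite{DEHH}, and general criteria for
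one vertex to keep the maximal degree forever \cite{BB,Gal,Iyer}. In
those papers each edge chooses its own endpoint, so the models differ
from that of \cite{AGS} once multiple edges are added.

The aim here is to prove the main theorem of \cite{AGS} from first
principles. The original proof represents each degree as a branching
process with immigration, and sums estimates over the immigrant
families. It relies on the Kesten--Stigum theorem, a maximal inequality
and a moment theorem for the branching martingale, and a comparison of
moments in discrete and continuous time. The birth times of the
vertices require a separate analysis, based on a theorem about
reciprocal sums. All of this is replaced below by the identity
(\ref{key}). With exponent $1$ it gives convergence, with exponent $-1$
positivity of the limit, and with exponent $r\ge2$ the bound needed for
the maximum. It applies to the weight of the whole graph as well as to
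that of one vertex, and so it also handles the birth times. The only
tools are martingale convergence, Doob's inequality, the strong law,
and the lemmas of Fatou and Borel--Cantelli.

Several ideas are borrowed. The exponential clocks are those of
\cite{AGS}, and go back to Athreya and Karlin \cite{AK68}, who also
studied branching processes along their jump times \cite{AK67}. The
Borel--Cantelli step for the maximum and the deduction of the power law
also follow \cite{AGS}. Bertoin and Uribe Bravo \cite[Section 3]{BU}
treat the total weight as a birth process in the one-edge case.
Proposition \ref{growth} is a result of classical Kesten--Stigum type
(cf.\ \cite{AN,LPP}); what matters here is its short proof. Estimating a
product martingale through powers of its factors goes back to Kakutani
\cite{Kak}, and reciprocals are a familiar way to show that urn limits
are positive (cf.\ \cite{BCPR}).

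\subsection{Model}

Fix $\beta\ge0$. Let $X,X_1,X_2,\ldots$ be independent positive integer
valued variables with common law $p=\{p_j\}_{j\ge1}$. The graph $G_0$
is a single edge with ends $v_1,v_2$. The graph $G_n$ has vertices
$v_1,\ldots,v_{n+2}$, with degrees $d_i(n)$. Given the past, and
independently of $X_{n+1}$, the vertex $v_i$ is selected with
probability
\begin{equation}\label{rule}
\frac{d_i(n)+\beta}{S_n},\qquad
S_n=\sum_{i=1}^{n+2}\big(d_i(n)+\beta\big)
   =2+2\beta+\sum_{k=1}^n(2X_k+\beta).
\end{equation}
Joining a new vertex $v_{n+3}$ to the selected one by $X_{n+1}$ edges
produces $G_{n+1}$. We call $d_i(n)+\beta$ the weight of $v_i$.
Throughout, we assume $E[X\log X]<\infty$ and write
\[
m=E[X],\qquad \rho=2m+\beta,\qquad \theta=m/\rho .
\]

\subsection{Results}

Let $M_n=\max_i d_i(n)$, and let $I_n$ be any index attaining this
maximum. The main result corresponds to Theorem 1.1 of \cite{AGS}. As
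there, the variables in part (ii) are defined on the probability space
of the embedding.

\begin{thm}\label{Max}
(i) For each $i\ge1$, $d_i(n)/n^\theta$ converges a.s.\ to a limit
$\gamma_i\in(0,\infty)$.

(ii) There are random variables $V,\xi_1,\xi_2,\ldots$ in $(0,\infty)$
such that, for every $i$, $\gamma_i=\xi_iV$, $E[\xi_i]<\infty$, and
$(\xi_1,\ldots,\xi_i)$ is absolutely continuous. In particular,
$d_i(n)/d_j(n)\to\xi_i/\xi_j$ a.s.

(iii) If $E[X^{1/\theta}]<\infty$, then
$M_n/n^\theta\to\max_{i\ge1}\gamma_i<\infty$ a.s.

(iv) If $E[X^{1/\theta}]<\infty$, then a.s.\ there is a finite index
$I$ with $I_n=I$ for all large $n$.
\end{thm}

\begin{remark}
The statement in \cite{AGS} also calls the $\xi_i$ independent, although
the proof there does not address this. Proposition \ref{counter} shows
that no independent choice exists, even for the Barab\'asi--Albert tree.
Our $\xi_i$ and $V$ are the variables constructed in \cite{AGS}, and we
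prove joint absolute continuity in place of independence.
\end{remark}

\begin{remark}
For (iii) and (iv), \cite{AGS} assumes a moment of order strictly
greater than $1/\theta$. The condition above cannot be weakened. If
$E[X^{1/\theta}]=\infty$, then $M_n\ge X_n$ and the second
Borel--Cantelli lemma give $\limsup M_n/n^\theta=\infty$ a.s. So (iii)
fails, and by (i) so does (iv).
\end{remark}

The other two theorems of \cite{AGS} follow from the same estimates,
with convergence in probability improved to almost sure convergence.
Let $R_j(n)$ count the vertices of degree $j$ in $G_n$. Let $D$ be the
Markov chain with initial law $p$ which jumps from $d$ to $d+l$ at rate
$(d+\beta)p_l$, and put
\[
\pi_j=\rho\int_0^\infty e^{-\rho y}P\big(D(y)=j\big)\,dy .
\]

\begin{thm}\label{LLN}
For each $j\ge1$, $R_j(n)/n\to\pi_j$ a.s.
\end{thm}

\begin{thm}\label{power}
Suppose $E[X^{1/\theta}]<\infty$, and let $s\ge0$. Then
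$\sum_j j^s\pi_j$ is finite exactly when $s<1/\theta=2+\beta/m$.
\end{thm}

Section 2 contains the embedding and the moment identity. The theorems
are deduced in Section 3.

\section{Embedding and a moment estimate}

Only one kind of process is needed.

\begin{defn}\label{birth}
Let $\nu$ be a law on $[1,\infty)$ with mean $\mu$ and
$\int x\log x\,\nu(dx)<\infty$. Take an integrable variable $s_0\ge1$,
jumps $J_1,J_2,\ldots$ with law $\nu$, and mean one exponential
variables $\eta_1,\eta_2,\ldots$, all independent. Set
\[
s_k=s_0+\sum_{l=1}^kJ_l,\qquad T_k=\sum_{l=1}^k\frac{\eta_l}{s_{l-1}} .
\]
The {\it birth process} with jump law $\nu$ is given by $W(t)=s_k$ for
$T_k\le t<T_{k+1}$. We call $\{J_k,\eta_k\}_{k\ge1}$ its {\it input}.
\end{defn}

\subsection{The embedding}

Give the vertices independent inputs with jump law $p$, and put
$\tau_{-1}=\tau_0=0$ and $X_{-1}=X_0=1$. The vertex $v_i$ is born at
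time $\tau_{i-2}$. Its weight at age $t$ is $W_i(t)$, where $W_i$ is
the birth process built from its input and started at $X_{i-2}+\beta$.
Recursively for $n\ge1$, let $\tau_n$ be the first time after
$\tau_{n-1}$ at which the weight of one of $v_1,\ldots,v_{n+1}$ jumps,
and let $X_n$ be the size of that jump. Join $v_{n+2}$ by $X_n$ edges
to the vertex whose weight jumped. Then
\begin{equation}\label{degree}
d_i(n)+\beta=W_i(\tau_n-\tau_{i-2}),\qquad 1\le i\le n+2 .
\end{equation}
Let $\cH_i$ be the $\sigma$-algebra generated by the inputs of
$v_1,\ldots,v_i$.

\begin{prop}\label{embed}
(a) These graphs have the law described in subsection 1.1.

(b) The $S_n$ and $\tau_n$, $n\ge0$, are the states and jump times of a
birth process with jumps $2X_n+\beta$.

(c) $W_1,\ldots,W_{i-1}$, $\tau_{i-2}$ and $X_{i-2}$ are
$\cH_{i-1}$-measurable. Given $\cH_{i-1}$, $W_i$ is a birth process
started at $X_{i-2}+\beta$. In particular, $W_i-\beta$ has the law of
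$D$ for $i\ge3$.
\end{prop}

\begin{proof}
Condition on the history up to $\tau_n$. By lack of memory, the
remaining holding times of the vertices are independent exponentials
with rates $d_i(n)+\beta$, and their next jump sizes have not yet been
used. Hence the next vertex to jump, the size $X_{n+1}$, and
$S_n(\tau_{n+1}-\tau_n)$ are conditionally independent. Their laws are
(\ref{rule}), $p$, and the mean one exponential law. This gives (a) and
(b). Part (c) holds because the listed objects are built from the
inputs of $v_1,\ldots,v_{i-1}$ alone.
\end{proof}

The $W_i$ need not be independent, since the initial value of one is
read from a jump of another. We shall use only (c).

\subsection{Growth of a birth process}

\begin{prop}\label{growth}
Let $W$ be as in Definition \ref{birth}.

(a) Almost surely, $T_k\to\infty$ and $e^{-\mu t}W(t)$ has a limit
$\zeta\in(0,\infty)$ as $t\to\infty$. The limit is absolutely
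continuous, and $E[\zeta]\le E[s_0]$.

(b) If $r\ge2$ and $E[s_0^r+J_1^r]<\infty$, then
$W^*=\sup_{t\ge0}e^{-\mu t}W(t)$ has a finite $r$th moment.
\end{prop}

\begin{proof}
Put $Y_k=s_ke^{-\mu T_k}$ and $\cF_k=\sigma(s_0,J_l,\eta_l:l\le k)$,
and note that $s_k\ge k+1$. We have
$Y_{k+1}/Y_k=(1+J_{k+1}/s_k)\,e^{-\mu\eta_{k+1}/s_k}$, and
$E[e^{-u\eta_1}]=1/(1+u)$ for $u>-1$. Therefore
\begin{equation}\label{key}
E\bigg[\Big(\frac{Y_{k+1}}{Y_k}\Big)^a\,\bigg|\,\cF_k\bigg]
=\frac{\int(1+x/s_k)^a\,\nu(dx)}{1+a\mu/s_k}
\qquad\text{whenever } s_k+a\mu>0 .
\end{equation}

{\it Exponent $a=1$.} The right side equals $1$. So $Y_k$ is a positive
martingale, and it converges a.s.\ to some $\zeta$ with
$E[\zeta]\le E[s_0]$. As $s_k\to\infty$, this forces $T_k\to\infty$.
For $T_k\le t<T_{k+1}$,
\begin{equation}\label{between}
\frac{s_k}{s_{k+1}}\,Y_{k+1}\le e^{-\mu t}W(t)\le Y_k .
\end{equation}
The strong law gives $s_k/s_{k+1}\to1$, so $e^{-\mu t}W(t)\to\zeta$ a.s.

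{\it Exponent $a=-1$.} Let $K=\lceil2\mu\rceil\ge2$. Since
$(1+u)^{-1}=1-u+u^2/(1+u)$, for $k\ge K$ the right side of (\ref{key})
is
\[
1+\frac1{1-\mu/s_k}\int\frac{x^2\,\nu(dx)}{s_k(s_k+x)}
\ \le\ 1+2\int\frac{x^2\,\nu(dx)}{k(k+x)} .
\]
Moreover,
\[
\sum_{k\ge2}\frac{x^2}{k(k+x)}\le\int_1^\infty\frac{x^2\,du}{u(u+x)}
=x\log(1+x).
\]
Successive conditioning now gives, for all $n\ge K$,
\[
E[Y_K/Y_n]\le\exp\Big(2\int x\log(1+x)\,\nu(dx)\Big)<\infty .
\]
By Fatou's lemma, $E[Y_K/\zeta]<\infty$, so $\zeta>0$ a.s. Also
$\zeta=e^{-\mu\eta_1/s_0}\zeta'$, where
$\zeta'=\lim_k s_ke^{-\mu(T_k-T_1)}>0$ and $(s_0,\zeta')$ is
independent of $\eta_1$. Hence $\zeta$ has a density, and (a) is proved.

{\it Exponent $a=r$.} For $s\ge1$, Taylor's formula gives
\[
(1+x/s)^r\le1+rx/s+r^2(1+x)^r/s^2 .
\]
So the right side of (\ref{key}) is at most $1+C/(k+1)^2$, with
$C=r^2E[(1+J_1)^r]$. Consequently $E[Y_k^r]\le e^{2C}E[s_0^r]$ for all
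$k$. By (\ref{between}), $W^*\le\sup_kY_k$, and (b) follows from Doob's
$L^r$ inequality.
\end{proof}

\begin{cor}\label{clock}
Almost surely, $e^{m\tau_n}/n^\theta$ has a limit $V\in(0,\infty)$.
\end{cor}

\begin{proof}
The birth process of Proposition \ref{embed}(b) has mean jump $\rho$,
so $S_ne^{-\rho\tau_n}$ has a limit $Z\in(0,\infty)$. Since
$S_n/n\to\rho$ and $m=\theta\rho$, we may take $V=(\rho/Z)^\theta$.
\end{proof}

\section{Proofs of the main results}

\subsection{Individual degrees and the maximal degree}

\begin{proof}[Proof of Theorem \ref{Max}]
Let $\zeta_i$ and $W_i^*$ be the limit and the supremum of
$e^{-mt}W_i(t)$. Put $a_i(n)=d_i(n)e^{-m\tau_n}$, with $a_i(n)=0$ for
$i>n+2$. Corollary \ref{clock} shows that $\tau_n\to\infty$. So, by
(\ref{degree}) and Proposition \ref{growth}(a),
\[
a_i(n)\to\xi_i:=\zeta_ie^{-m\tau_{i-2}}\in(0,\infty)\quad\text{a.s.}
\]
Multiplying by $e^{m\tau_n}/n^\theta\to V$ proves (i), with
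$\gamma_i=\xi_iV$.

Next, $E[\xi_i]\le E[\zeta_i]\le m+\beta$. Given $\cH_{i-1}$, the
variables $\xi_1,\ldots,\xi_{i-1}$ and $\tau_{i-2}$ are fixed, while
$\zeta_i$ has a density. Thus each $\xi_i$ has a conditional density
given its predecessors, which proves (ii).

Now let $E[X^{1/\theta}]<\infty$. The $W_i^*$, $i\ge3$, are identically
distributed. Proposition \ref{growth}(b) with $r=1/\theta\ge2$ gives,
for every $\epsilon>0$,
\[
\sum_{i\ge3}P\big(W_i^*>\epsilon i^\theta\big)
\le E\big[(W_3^*/\epsilon)^{1/\theta}\big]<\infty .
\]
Hence $W_i^*/i^\theta\to0$ a.s. By (\ref{degree}) and Corollary
\ref{clock},
\[
\sup_n a_i(n)\le W_i^*e^{-m\tau_{i-2}}\to0\quad\text{a.s.\ as } i\to\infty .
\]
It follows that $\xi_i\to0$, and that $a_i(n)\to\xi_i$ uniformly in
$i$. So $\max_ia_i(n)\to\max_i\xi_i<\infty$, which gives (iii).
Finally, the $\xi_i$ are positive, tend to $0$, and are a.s.\ distinct
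by (ii). Thus some index $I$ satisfies $\xi_I>\sup_{i\ne I}\xi_i$. By
uniform convergence, $I_n=I$ for all large $n$, which is (iv).
\end{proof}

The next result explains why independence is absent from part (ii). It
is not used elsewhere.

\begin{prop}\label{counter}
Let $X\equiv1$ and $\beta=0$. On no probability space can one write
$\gamma_i=\xi_i'V'$ for all $i\ge1$, with $V'\in(0,\infty)$ and the
$\xi_i'$ independent.
\end{prop}

\begin{proof}
Here $\theta=1/2$ and every $W_i$ starts at $1$, so the $\zeta_i$ are
i.i.d. The variables $\log Y_k=\log(k+1)-\sum_{l\le k}\eta_l/l$ are
bounded in $L^2$, so $\log\zeta_1$ is integrable. By Corollary
\ref{clock}, $\sqrt i\,\gamma_i/\zeta_i=\sqrt i\,e^{-\tau_{i-2}}V\to1$.
The strong law therefore gives
\[
\frac1N\sum_{i=1}^N\log(\sqrt i\,\gamma_i)\to E[\log\zeta_1]\quad\text{a.s.}
\]
This is a property of the law of $\{\gamma_i\}$. If the representation
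existed, the averages of $\log(\sqrt i\,\xi_i')$ would converge to
$E[\log\zeta_1]-\log V'$. By Kolmogorov's zero--one law, $V'$ would be
constant, and so $\gamma_1$ and $\gamma_2$ would be independent.

However, $S_n=2n+2$, and conditioning on one step at a time gives, for
$i=1,2$,
\[
E[d_i(n)]=\prod_{k=1}^n\Big(1+\frac1{2k}\Big),\qquad
E[d_1(n)d_2(n)]=\tfrac12E\big[d_i(n)(d_i(n)+1)\big]=n+1 .
\]
So $d_i(n)/\sqrt n$ is bounded in $L^2$, and Wallis' formula yields
$E[\gamma_i]=2/\sqrt\pi$. By Fatou's lemma,
$E[\gamma_1\gamma_2]\le1<4/\pi=E[\gamma_1]E[\gamma_2]$, a contradiction.
\end{proof}

\subsection{The empirical degree distribution}

\begin{proof}[Proof of Theorem \ref{LLN}]
Fix $j\ge0$. For $i\ge1$, let $A_i=\min\{t\ge0:W_{i+2}(t)>j+\beta\}$
and $U_i=e^{-\rho A_i}\in(0,1]$. For $i\le n$, (\ref{degree}) shows that
\begin{equation}\label{count}
d_{i+2}(n)>j\iff U_i\ge e^{\rho\tau_i}/e^{\rho\tau_n}.
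\end{equation}
Since $e^{\rho\tau_n}/n$ has a positive finite limit, the ratio on the
right is a.s.\ $i/n+o(1)$, uniformly in $i\le n$.

By Proposition \ref{embed}(c), $P(U_i\le u\mid\cH_{i+1})=h_u(X_i)$ for a
function $h_u$ not depending on $i$. The $h_u(X_i)$ are i.i.d., and the
variables $\mathbf 1\{U_i\le u\}-h_u(X_i)$ are bounded martingale
differences. The strong laws for these two sequences give, a.s.\ for
all rational $x,u\in[0,1]$,
\[
\frac1n\sum_{i\le xn}\mathbf 1\{U_i\le u\}\to x\,P(U_1\le u).
\]
So the empirical law of the points $(i/n,U_i)$, $i\le n$, converges
weakly a.s.\ to the law of $(Q,U_1)$, where $Q$ is uniform on $[0,1]$
and independent of $U_1$. This law does not charge the diagonal. By
(\ref{count}), the proportion of vertices with degree above $j$ thus
converges a.s.\ to
\[
P(U_1\ge Q)=E[e^{-\rho A_1}]
=\rho\int_0^\infty e^{-\rho y}P\big(D(y)>j\big)\,dy=\sum_{l>j}\pi_l .
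\]
Taking differences in $j$ completes the proof.
\end{proof}

\subsection{The power law}

\begin{proof}[Proof of Theorem \ref{power}]
Taking $D=W_3-\beta$, we have
\[
\sum_jj^s\pi_j=\rho\int_0^\infty e^{(ms-\rho)y}\,
E\big[(e^{-my}D(y))^s\big]\,dy .
\]
If $s<1/\theta$, then $ms<\rho$. The expectation is at most
$E[(W_3^*)^s]$, which is finite by Proposition \ref{growth}(b), so the
integral converges. If $s\ge1/\theta$, then $ms\ge\rho$. By Fatou's
lemma, the lower limit of the expectation as $y\to\infty$ is at least
$E[\zeta_3^s]>0$, so the integral diverges.
\end{proof}

\end{document}
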